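\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\Pin}{\operatorname{Pin}(2)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{\mathcal M_{\mathcal C}}
\newcommand{\Rep}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\tG}{\widetilde\Gamma}

\begin{document}
\title{Dense Orbits on Moduli Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented surface of positive genus. Its mapping class
group acts on the moduli space of $\SU$-representations of $\pi_1(M)$ with
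prescribed boundary traces. Previte and Xia asserted that a representation
with dense image always has a dense orbit. Golsefidy and Tamam found
exceptions in genus one and two and corrected the statement. We give a short,
self-contained proof of the assertion for every surface and every choice of
boundary traces for which it is true, and we decide which orbits are dense in
the remaining cases. The main tool is that a great circle and a great sphere
in $S^3$ always meet.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact connected oriented surface of genus $g\ge1$ with $n\ge0$
boundary circles, and let $c_1,\dots,c_n\in\Pi=\pi_1(M)$ be loops around these
circles. Fix boundary traces
$$
\mathcal C=(t_1,\dots,t_n)\in[-2,2]^n .
$$

\begin{defin}
Set
$$
\Rep=\{\rho\in\Hom(\Pi,\SU):\tr\rho(c_j)=t_j\text{ for all }j\},
\qquad \M=\Rep/\SU .
$$
We call $\rho$ generic if it has dense image.
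\end{defin}

The mapping class group $\Gamma$ of $M$, relative to the boundary, acts on
$\M$. Goldman \cite{Go} proved that the action is ergodic, which leaves open
the behaviour of any particular orbit. Previte and Xia showed in \cite{PX1}
that generic classes have dense orbits when $M$ is a one-holed torus. The main
theorem of their sequel \cite[Theorem 1.4]{PX2} asserts the same for every $M$
of positive genus.

As printed, that theorem is false, so it cannot be proved in full. Golsefidy
and Tamam constructed counterexamples on the two-holed torus and in genus two
\cite{GT2}, and gave a revised statement \cite[Corollary 93]{GT1}. We prove
everything in the theorem that is true, and disprove the rest. Number the
boundary circles so that $t_j\ne\pm2$ exactly when $j\le m$, and let
$\epsilon=\prod_{j>m}(t_j/2)=\pm1$ be the product of the central boundary
holonomies.

\begin{defin}\label{def:exc}
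The pair $(g,\mathcal C)$ is exceptional if either
\begin{enumerate}
\item[(i)] $g=1$, $m=2$ and $t_1=-\epsilon t_2\ne0$, or
\item[(ii)] $g=2$, $m=0$ and $\epsilon=-1$.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:main}
If $(g,\mathcal C)$ is not exceptional, then the $\Gamma$-orbit of every
generic class is dense in $\M$.
\end{thm}

This covers all closed surfaces, and all surfaces of genus at least three with
any boundary traces.

\begin{thm}\label{thm:exc}
If $(g,\mathcal C)$ is exceptional, then the set $\E\subset\M$ of
Definition~\ref{def:E} is closed, $\Gamma$-invariant and proper, and it
contains generic classes. A generic class has a dense orbit if and only if it
lies outside $\E$.
\end{thm}

Our contribution is the proof. The argument of \cite{PX2} depends on the
trigonometric Diophantine equations solved in \cite{PX1}, on hundreds of cases
checked by computer, and on an induction through four-holed spheres. The
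revised statement in \cite{GT1} comes out of a theory of about 180 pages,
which also treats genus zero and Zariski and $p$-adic closures. We use no
result of these papers. Nor do we need ergodicity, the symplectic structure,
smoothness of $\M$, or the list of finite subgroups of $\SU$.

\subsection{Outline of the Proof}
Single out one handle of $M$, with holonomies $A$ and $B$. The other
holonomies form a tuple $\xi$, which is subject to no relation and determines
$K=[A,B]$. For fixed $K\neq1$, the element $B$ ranges over a great sphere in
$\SU=S^3$ (Section~\ref{sec:fibres}).

Section~\ref{sec:handle} arranges that $B$ has infinite order and that $A,B$
generate a dense subgroup. Because two great circles on a sphere meet, the
orbit closure then contains the whole fibre over $\xi$
(Section~\ref{sec:one}). The key step is to apply one more Dehn twist, once,
to this whole fibre (Section~\ref{sec:two}). The twist conjugates a chosen
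part of $\xi$ by an element that sweeps out a great sphere. Because a great
circle meets a great sphere, that part can be sent to any of its conjugates.
This step breaks down in a single configuration, which accounts for both
exceptions. Sections~\ref{sec:many} and \ref{sec:genus} move the entries of
$\xi$ in turn, and Section~\ref{sec:exc} proves Theorem~\ref{thm:exc}.

Several ideas are borrowed. Viewing Dehn twists as rotations of circles goes
back to \cite{Go}, and working with the fibres of the commutator map to
\cite{Go,PiX}. The plan of first finding a generic handle, and the device of
Lemma~\ref{lem:H}, come from \cite{GKM,PX2}. Proposition~\ref{prop:finite} is
close to the classification of finite orbits in \cite{BGMW}. In our proof of
it, Step 1 is a transfer argument of a familiar kind (compare \cite{Pu}),
Steps 2 and 3 follow Patel, Shankar and Whang \cite{PSW}, and Selberg's lemma
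is used as in \cite{CL}. The vectors $q_i$ below encode the classical braid
action on tuples of reflections, as in \cite{DM}.

\subsection{Some definitions}
We identify $G=\SU$ with the unit quaternions. Thus $\tr Y=2\re Y$, and
$\langle Y,Y'\rangle=\re(\bar YY')$ is the Euclidean inner product. Elements
are conjugate, written $Y\sim Y'$, exactly when their real parts agree. Loops
are denoted by small letters and their images under $\rho$ by capitals. A
\emph{great sphere} is the intersection of $G$ with a linear hyperplane, and
the \emph{equator} is the great sphere $\re Y=0$. On a great circle or great
sphere not contained in the equator, each level set of $\re$ is null, so
almost every element has infinite order.

A noncentral $Y$ has as conjugacy class a $2$-sphere, and as centralizer a
great circle $Z(Y)$ that varies continuously with $Y$. If $Y$ has infinite
order, its powers are dense in $Z(Y)$. We say that $A$ \emph{inverts} $Y$ if
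$AYA^{-1}=Y^{-1}$; this holds exactly when $\re A=\re(AY)=0$. The normalizer
of $Z(Y)$, a copy of $\Pin$, consists of $Z(Y)$ and the elements inverting
$Y$.

\begin{defin}
A pair $(A,B)\in G^2$ is good if $B$ has infinite order and $A$ does not
normalize $Z(B)$. The second condition says that $[A,B]=ABA^{-1}B^{-1}$ is
neither $1$ nor $B^{-2}$.
\end{defin}

A good pair generates a dense subgroup, since the closure contains two
different circle subgroups. Also $[A,B]\ne-1$, since $B\sim-B$ would force $B$
to have order four.

Apart from textbook facts about mapping class groups \cite{FM}, recalled where
they are used, we quote two results. \emph{Selberg's lemma}: a finitely
generated group of complex matrices has a torsion-free normal subgroup of
finite index. \emph{Kronecker's theorem}: an algebraic integer whose
conjugates all lie in $[-2,2]$ equals $\zeta+\zeta^{-1}$ for some root of
unity $\zeta$.

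\section{The Moduli Spaces as Families of Commutator Fibres}\label{sec:fibres}
Take standard generators $a=a_1$, $b=b_1$, $a_2,b_2,\dots,a_g,b_g$,
$c_1,\dots,c_n$ of $\Pi$, with the relation
$$
[a,b]\,w=1,\qquad w=[a_2,b_2]\cdots[a_g,b_g]\,c_1\cdots c_n .
$$
Write $\rho=(A,B;\xi)$ with $\xi=(A_2,B_2,\dots,A_g,B_g,C_1,\dots,C_n)$. The
tuple $\xi$ lies in the product $\X$ of $G^{2g-2}$ and $n$ conjugacy classes,
a compact connected analytic manifold. With $K(\xi)=W^{-1}$ and
$F_K=\{(A,B):[A,B]=K\}$, we have
$$
\Rep=\bigcup_{\xi\in\X}F_{K(\xi)}\times\{\xi\}.
$$

\subsection{The fibres}
\begin{lemma}\label{lem:fibre}
Let $K\ne1$ and $S_K=\{B\in G:\re(KB)=\re B\}$.
\begin{enumerate}
\item $S_K$ is a great sphere that misses $\pm1$. It is the equator only for
$K=-1$.
\item The map $(A,B)\mapsto B$ is an open surjection $F_K\to S_K$ with fibres
$AZ(B)\times\{B\}$. The map $(A,B)\mapsto A$ is an open surjection
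$F_K\to S_{K^{-1}}$ with fibres $\{A\}\times BZ(A)$.
\item If $K_\nu\to K$, each point of $F_K$ is a limit of points of the
$F_{K_\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $S_K$ has normal vector $\bar K-1$, which gives (1). The equation
$[A,B]=K$ reads $ABA^{-1}=KB$. It can be solved for $A$ exactly when
$B\in S_K$, and the solutions form a coset of $Z(B)$. Two conjugate elements
close to a given noncentral element are conjugate by an element close to $1$.
So a solution $A$ persists under small changes of $(K,B)$ with $B\in S_K$.
This gives openness and (3). For the second map, use $[B,A]=K^{-1}$.
\end{proof}

\subsection{The mapping class action}
Let $\tG$ be the group of automorphisms of $\Pi$ whose outer class comes from
$\Gamma$. It acts on $\Rep$ by precomposition, and we call the points in the
orbit of $\rho$ its \emph{translates}. We use the Dehn--Nielsen--Baer theorem
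\cite[Theorem 8.8]{FM}, for $M$ minus a point, in this form: an automorphism
of the free group on our generators that fixes the word $[a,b]w$ and sends
each $c_j$ to a conjugate of itself induces an element of $\tG$. Two kinds of
automorphism are needed.

A \emph{change of basis} in the $i$-th handle is an automorphism of the free
group on $a_i,b_i$ that fixes $[a_i,b_i]$, extended by the identity. Examples
are the twists $a_i\mapsto a_ib_i$ and $b_i\mapsto b_ia_i$, and the
\emph{swap} $(a_i,b_i)\mapsto(a_ib_ia_i^{-1},a_i^{-1})$.

For the second kind, write $w=x_1\cdots x_r$ as the product of the
\emph{letters}
$$
a_2,\ \ b_2a_2^{-1}b_2^{-1},\ \ \dots,\ \ a_g,\ \ b_ga_g^{-1}b_g^{-1},\ \
c_1,\ \ \dots,\ \ c_n .
$$
These are the boundary loops of the holed torus that results from cutting $M$
along $a_2,\dots,a_g$. A \emph{block} is a product $x$ of consecutive letters,
so that $w=uxv$. Given $e$, put $e_j=e$ if $x_j$ belongs to the block and
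$e_j=1$ if not. To \emph{conjugate the block by $e$} is to substitute
\begin{align*}
c_l&\mapsto e_jc_le_j^{-1}&&\text{if }x_j=c_l,\\
a_i&\mapsto e_ja_ie_j^{-1},\quad b_i\mapsto e_{j+1}b_ie_j^{-1}
&&\text{if }x_j=a_i .
\end{align*}
This replaces each letter $x_j$ by $e_jx_je_j^{-1}$. With $E\in G$ in place of
$e$, the same formulas define an action $\xi\mapsto E\cdot\xi$ of $G$ on $\X$,
depending on the block.

Now put $a'=u^{-1}au$, $b'=u^{-1}bu$ and $e=x^{-1}b'$. Let $\tau_x$ conjugate
the block by $e$ and act on the first handle by
\begin{equation}\label{eq:twist}
a'\mapsto a'e^{-1},\qquad b'\mapsto eb'e^{-1}.
\end{equation}
It fixes $u$, $v$, $e$ and $a'b'a'^{-1}$. Hence it fixes
$[a,b]w=u(a'b'a'^{-1})e^{-1}v$, and the same formulas with $e^{-1}$ give its
inverse. So $\tau_x\in\tG$; it is the Dehn twist in $e$. Composed with an
inner automorphism, it acts on the first handle by
\begin{equation}\label{eq:twist2}
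a\mapsto b^{-1}(uxu^{-1})a,\qquad b\mapsto b .
\end{equation}

\subsection{Chains}
On a two-holed torus ($h=3$) or a closed surface of genus two ($h=5$), take
the first $h$ of the loops
\begin{equation}\label{eq:chain}
\gamma_1=b,\quad\gamma_2=a^{-1},\quad\gamma_3=b^{-1}x_1,\quad
\gamma_4=b_2,\quad\gamma_5=a_2^{-1}.
\end{equation}
They generate the fundamental group and represent a chain of nonseparating
simple closed curves. The Dehn twists in these curves lift to automorphisms
\begin{equation}\label{eq:braid}
\tau_i:\quad\gamma_{i-1}\mapsto\gamma_{i-1}\gamma_i^{-1},\qquad
\gamma_{i+1}\mapsto\gamma_i\gamma_{i+1},
\end{equation}
with all other $\gamma_j$ fixed. Here $\tau_3$ is $\tau_{x_1}$ normalized as
in \eqref{eq:twist2}, and the other $\tau_i$ are changes of basis. To a
representation $\rho$ we attach the unit vectors $q_0=1$ and
$q_i=\rho(\gamma_1\cdots\gamma_i)$. They satisfy
\begin{equation}\label{eq:gram}
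\langle q_i,q_j\rangle=\re\rho(\gamma_{i+1}\cdots\gamma_j)\qquad(i<j).
\end{equation}

\section{Generic Representations and Handles}\label{sec:handle}

\begin{lemma}\label{lem:H}
Let $H\subset G$ be a subgroup that contains $B$ but not $\rho(\Pi)$. Then
some $\phi\in\tG$ has $\phi(b)=b$ and $\rho(\phi(a))\notin H$.
\end{lemma}
\begin{proof}
Suppose there is no such $\phi$. Then $A\in H$. By \eqref{eq:twist2} with
$x=x_j$, also $UX_jU^{-1}\in H$, where $U=X_1\cdots X_{j-1}$. By induction $H$
contains every $X_j$, and hence every $A_i$ and $C_l$. The same reasoning
applies after the twist $a_i\mapsto a_ib_i$, so $A_iB_i\in H$. Thus
$\rho(\Pi)\subset H$, a contradiction.
\end{proof}

\begin{cor}\label{cor:nonab}
Every nonabelian representation has a translate with $[A,B]\ne1$.
\end{cor}
\begin{proof}
If $B$ is central, use the lemma with $H=\{\pm1\}$ and swap, so that $B$
becomes noncentral. Then use it with $H=Z(B)$.
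\end{proof}

\begin{prop}\label{prop:finite}
If $\rho$ sends every nonseparating simple closed curve to an element of
finite order, then $\rho(\Pi)$ is finite.
\end{prop}
\begin{proof}
By Selberg's lemma, $\rho(\Pi)$ has a torsion-free normal subgroup of finite
index $L$. So its elements of finite order satisfy $Y^L=1$, and it is enough
to show that all its elements have finite order.

\smallskip
\noindent{\sl Step 1: separating curves.} Let $c$ be a separating simple
closed curve. One of its sides contains a handle, so $c$ is a boundary circle
of a two-holed torus $P\subset M$, whose other boundary circle may be
inessential. Use the chain \eqref{eq:chain} on $P$, with $x_1=c$. The group
$\Lambda$ generated by $\tau_1,\tau_2,\tau_3$ fixes $c=\gamma_1\gamma_3$, and
$(\tau_1\tau_2\tau_3)^4$ is conjugation by $c$. This is the chain relation
\cite[\S4.4]{FM}, and it can be checked directly from \eqref{eq:braid}.

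Let $\sigma$ be the restriction of $\rho$ to $\pi_1(P)$, and let
$C=\sigma(c)$. We claim that $C$ has finite order. This is clear if $\sigma$
is abelian or $C=\pm1$, so assume neither. Let $\mathcal O$ be the set of
representations of $\pi_1(P)$ that send $c$ to $C$ and are conjugate to
$\sigma\circ\lambda$ for some $\lambda\in\Lambda$. Each loop
$$
\gamma_{i+1}\cdots\gamma_j=\tau_{i+1}\cdots\tau_{j-1}(\gamma_j)
$$
represents a nonseparating simple closed curve, so its image under any member
of $\mathcal O$ has order dividing $L$. By \eqref{eq:gram}, the Gram matrix of
$q_0,\dots,q_3$ takes finitely many values on $\mathcal O$. As $q_0=1$, this
matrix determines $q_1,q_2,q_3$ up to an isometry of the imaginary
quaternions, and so determines at most two conjugacy classes of
representations.

It follows that the abelian group $T=Z(C)/\{\pm1\}$, acting on $\mathcal O$ by
conjugation, has finitely many orbits. The action is free, since the members
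of $\mathcal O$ are nonabelian, and it commutes with that of $\Lambda$. Choose
orbit representatives $\sigma_1,\dots,\sigma_N$. For $\lambda\in\Lambda$,
write $\sigma_l\circ\lambda=z_l\cdot\sigma_{l'}$, where $z_l\in T$ and
$l\mapsto l'$ is a permutation. Then
$$
\chi(\lambda)=z_1\cdots z_N
$$
defines a homomorphism $\chi:\Lambda\to T$. By \eqref{eq:braid}, each
$\tau_i^L$ acts trivially on $\mathcal O$, so $\chi^L$ is trivial. But
$\chi((\tau_1\tau_2\tau_3)^4)$ is the class of $C^N$. Hence $C^{NL}=\pm1$.

\smallskip
\noindent{\sl Step 2: integrality.} All simple closed curves now have images
of finite order, so their traces lie in $R=\mathbb Z[2\cos(2\pi/L)]$. A double
point of a loop splits it as a product $yz$, and the loops $y$, $z$, $yz^{-1}$
can be drawn with fewer double points. The identity
$\tr YZ=\tr Y\tr Z-\tr YZ^{-1}$ and induction show that all traces of
$\rho(\Pi)$ lie in $R$.

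\smallskip
\noindent{\sl Step 3: Galois conjugates.} An abelian group generated by
finitely many elements of finite order is finite. So by
Corollary~\ref{cor:nonab} we may assume $[A,B]\ne1$. Let $s=\tr A$ and
$k=\tr[A,B]$. The quaternions $I=A-A^{-1}$ and $J=AB-BA$ are imaginary and
orthogonal, with $|I|^2=4-s^2$ and $|J|^2=2-k$. Expanding $Y\in\rho(\Pi)$ in
the orthogonal basis $1,I,J,IJ$ gives
$$
4=(\tr Y)^2+\frac{(\tr YI)^2}{4-s^2}+\frac{(\tr YJ)^2}{2-k}
+\frac{(\tr YIJ)^2}{(4-s^2)(2-k)} .
$$
The traces here lie in $R$, all of whose embeddings are real. Since
$A\ne\pm1$ and $[A,B]\ne1$ have finite order, the denominators are positive in
every embedding. So every conjugate of $\tr Y$ lies in $[-2,2]$, and $Y$ has
finite order by Kronecker's theorem.
\end{proof}

\begin{cor}\label{cor:good}
Every generic representation has a translate for which $(A,B)$ is good.
\end{cor}
\begin{proof}
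The group $\Gamma$ is transitive on isotopy classes of nonseparating simple
closed curves \cite[\S1.3]{FM}. So Proposition~\ref{prop:finite} gives a
translate in which $B$ has infinite order. Apply Lemma~\ref{lem:H} to the
normalizer of $Z(B)$.
\end{proof}

\section{The One-holed Torus}\label{sec:one}

\begin{prop}\label{prop:one}
Let $F\subset F_K$ be closed and invariant under $(A,B)\mapsto(AB,B)$ and
$(A,B)\mapsto(A,BA)$. If $F$ contains a good pair, then $F=F_K$.
\end{prop}
\begin{proof}
Let $(A_0,B_0)\in F$ be good, so that $K\ne\pm1$. Then $F$ contains
$\ell\times\{B_0\}$, where $\ell=A_0Z(B_0)$ is a great circle in $S_{K^{-1}}$.
Since $A_0$ does not invert $B_0$, this circle is not in the equator. Almost
every $A\in\ell$ therefore has infinite order, and for such $A$ the set $F$
contains $\{A\}\times B_0Z(A)$. By continuity this holds for all $A\in\ell$.
Thus $F$ contains every point of $F_K$ whose first entry is in $\ell$.

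Now let $(A,B)\in F_K$ with $B$ of infinite order. The great circles $AZ(B)$
and $\ell$ lie on the same sphere $S_{K^{-1}}$, so they meet. Hence $F$ meets
$AZ(B)\times\{B\}$, and so contains it. Such pairs $(A,B)$ are dense in $F_K$
by Lemma~\ref{lem:fibre}.
\end{proof}

For the rest of the paper, $\Omega\subset\Rep$ is the preimage of the closure
of the $\Gamma$-orbit of a generic class.

\begin{defin}
A point $\xi\in\X$ is full if $K(\xi)\ne\pm1$ and
$F_{K(\xi)}\times\{\xi\}\subset\Omega$.
\end{defin}

Changes of basis in the handles $i\ge2$ preserve fullness.

\begin{cor}\label{cor:full}
\mbox{}
\begin{enumerate}
\item If $(A,B;\xi)\in\Omega$ and $(A,B)$ is good, then $\xi$ is full. In
particular, full points exist.
\item A limit $\xi$ of full points is full, provided $K(\xi)\ne\pm1$.
\item If the full points are dense in $\X$, then $\Omega=\Rep$.
\end{enumerate}
\end{cor}
\begin{proof}
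Part (1) follows from Proposition~\ref{prop:one} and Corollary~\ref{cor:good},
and part (2) from Lemma~\ref{lem:fibre}(3). In (3), the same lemma shows that
$\Omega$ contains all representations with $[A,B]\ne1$. By
Corollary~\ref{cor:nonab} it contains all nonabelian ones.

An abelian representation takes values in a circle subgroup $T$. If $g=1$,
then $C_1$ is noncentral, because $K$ is not identically $\pm1$. If $g\ge2$,
perturb $A_2$ within $T$ to make it noncentral. Now perturb $A$ within $T$ to
make it noncentral, and conjugate the pair $(A,B)$ by an element near $1$
outside the normalizer of $T$. The relation still holds, and the result is
nonabelian. So the abelian representations lie in $\Omega$ as well.
\end{proof}

Since $K$ is analytic on $\X$ and full points exist, the set where
$K\ne\pm1$ is open and dense in $\X$.

\section{The Two-holed Torus}\label{sec:two}
Fix a block $x$, with $w=uxv$. Together with the first handle it spans a
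two-holed torus. For $\xi\in\X$ put $D=(VU)^{-1}$, so that
$U^{-1}KU=DX^{-1}$. We say that the block is \emph{locked} at $\xi$ if
$XD=-1$. Two equivalent forms of this condition are
\begin{equation}\label{eq:lock}
X=-VU\qquad\text{and}\qquad X^2=-U^{-1}K^{-1}U .
\end{equation}

\begin{prop}\label{prop:two}
Suppose that $\xi$ is full and the block $x$ is not locked at $\xi$. Then
there is a great sphere $S$ such that $E\cdot\xi$ is full for all $E\in S$
with $K(E\cdot\xi)\ne\pm1$. In particular, if $X'\sim X$ and $UX'V\ne\pm1$,
there is an $E$ such that $EXE^{-1}=X'$ and $E\cdot\xi$ is full.
\end{prop}
\begin{proof}
As $(A,B)$ runs through $F_{K(\xi)}$, the element $B'=U^{-1}BU$ runs through
$S_{DX^{-1}}$, and $E=X^{-1}B'$ runs through a great sphere $S$. Apply
$\tau_x$ to $(A,B;\xi)\in\Omega$. By \eqref{eq:twist} we get a point of
$\Omega$ over $E\cdot\xi$ whose first pair is conjugate to
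$$
(A'E^{-1},\,EB'E^{-1}).
$$
This pair has commutator $DEX^{-1}E^{-1}$. It is therefore good unless one of
the following holds.
\begin{enumerate}
\item $B'$ has finite order. This is a null set of $E$, because
$DX^{-1}\ne-1$.
\item $EXE^{-1}=D$. This holds on at most a circle, because $X\ne D$.
\item $DEX^{-1}E^{-1}=EB'^{-2}E^{-1}$. Substituting $B'=XE$ turns this into
$E^2=(XD)^{-1}$, which has just two solutions because $XD\ne-1$.
\end{enumerate}
By Corollary~\ref{cor:full}(1), $E\cdot\xi$ is full for almost every $E\in S$,
and Corollary~\ref{cor:full}(2) gives the first assertion. For the second, the
set $\{E:EXE^{-1}=X'\}$ contains a great circle, and so it meets $S$.
\end{proof}

\section{The Torus with Several Holes}\label{sec:many}
Call $\xi$ \emph{stuck} if exactly two of its letters $X_1,\dots,X_r$ are
noncentral and these two are locked. By \eqref{eq:lock}, if one of the two is
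locked, so is the other.

\begin{prop}\label{prop:many}
Suppose that $\xi$ is full and not stuck. If $X_j'\sim X_j$ for all $j$ and
$X_1'\cdots X_r'\ne\pm1$, then some full point has the letters
$X_1',\dots,X_r'$.
\end{prop}
\begin{proof}
The $i$-th letter is locked when
$$
X_i=-X_{i+1}\cdots X_rX_1\cdots X_{i-1}.
$$
Every letter appears exactly once in this equation, and exactly once in
$X_1\cdots X_r=\pm1$. Suppose that some noncentral letter $X_j$ is not locked.
By Proposition~\ref{prop:two}, we can replace it by any of its conjugates,
with finitely many exceptions, and arrive at a full point where no letter is
locked. Doing this to each noncentral letter in turn produces full points
whose letters are arbitrarily close to $X_1',\dots,X_r'$. Compactness of $\X$
and Corollary~\ref{cor:full}(2) then give the result.

Suppose instead that all noncentral letters are locked. There is at least one,
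as $K\ne\pm1$. There cannot be just one, by the displayed equation, or just
two, as $\xi$ is not stuck. So there are at least three. If
$X_1,\dots,X_{j-1}$ commute with $K$ and $X_j$ is noncentral, then
\eqref{eq:lock} gives $X_j^2=-K^{-1}$, so $X_j$ commutes with $K$ too. By
induction, every noncentral letter is a square root of $-K^{-1}$. This element
is noncentral, so these letters agree up to sign.

Let $x$ be the block running from the first noncentral letter to the second.
Then $X=\pm K^{-1}$ is noncentral, and it is not locked because
$K^{-2}\ne-K^{-1}$. Use Proposition~\ref{prop:two} to replace $X$ by a
different conjugate. The third noncentral letter stays the same while the
product of the other letters changes, so it is no longer locked. The first
paragraph now applies.
\end{proof}

\begin{lemma}\label{lem:stuck}
Suppose that $K(\xi)\ne\pm1$ and $A_2,\dots,A_g$ are noncentral. Then $\xi$ is
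stuck if and only if we are in case {\rm(i)} of Definition~\ref{def:exc} and
$C_1=-\epsilon C_2$, or in case {\rm(ii)} and $B_2$ inverts $A_2$.
\end{lemma}
\begin{proof}
There are $2g-2+m$ noncentral letters, so only two cases arise. If $g=1$ and
$m=2$, the locking condition is $C_1=-\epsilon C_2$. It gives
$t_1=-\epsilon t_2$ and $K=-C_1^{-2}$, and then $K\ne1$ forces $t_1\ne0$.

If $g=2$ and $m=0$, the condition is $A_2=-\epsilon B_2A_2^{-1}B_2^{-1}$. For
$\epsilon=-1$ it says that $B_2$ inverts $A_2$. For $\epsilon=1$ it gives
$\re A_2=0$. Then $-A_2^{-1}=A_2$, so $B_2$ commutes with $A_2$ and $K=1$,
which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g=1$]
A full point exists, and it is not stuck by Lemma~\ref{lem:stuck}. In genus
one, a point of $\X$ is just its tuple of letters. So by
Proposition~\ref{prop:many} every $\xi$ with $K(\xi)\ne\pm1$ is full, and
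Corollary~\ref{cor:full}(3) applies.
\end{proof}

\section{Surfaces of Higher Genus}\label{sec:genus}
In this section $g\ge2$, and $i$ runs from $2$ to $g$.

\begin{lemma}\label{lem:slice}
Suppose that $\xi$ is full and not stuck, and that every $A_i$ has infinite
order. Then every $\xi'$ with $A_i'\sim A_i$ for all $i$ and $K(\xi')\ne\pm1$
is full.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:many} gives a full point with the same letters as
$\xi'$. It differs from $\xi'$ only in that each $B_i'$ is replaced by an
element of $B_i'Z(A_i')$. Its images under powers of the twists
$b_i\mapsto b_ia_i$ are full and come arbitrarily close to $\xi'$. Apply
Corollary~\ref{cor:full}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\ge2$]
Start from any full point.

\smallskip
\noindent{\sl Step 1: we may take all $A_i$ noncentral.} Suppose that $A_i$
and $B_i$ are both central. The letter $b_ia_i^{-1}b_i^{-1}$ then has central
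image, so it is not locked, by \eqref{eq:lock}. Conjugating it by $E$ changes
$B_i$ to $EB_i$ and leaves $K$ alone. By Proposition~\ref{prop:two} we may do
so with $E$ noncentral. Thus we can make one of $A_i,B_i$ noncentral, and a
swap, if needed, makes it $A_i$. From now on Lemma~\ref{lem:stuck} shows that
no point we meet is stuck.

\smallskip
\noindent{\sl Step 2: we may take all $A_i$ of infinite order.} The commutator
$[A_i,B_i]$ is a product of two noncentral letters. Its real part is a
nonconstant analytic function of these letters as they vary in their conjugacy
classes. So Proposition~\ref{prop:many} gives a full point at which every
$[A_i,B_i]$ has infinite order. Apply Proposition~\ref{prop:finite} to the
one-holed torus around $a_i$ and $b_i$. Some nonseparating simple closed curve
in it has an image of infinite order, and after a change of basis this curve
is $a_i$.

\smallskip
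\noindent{\sl Step 3: conclusion.} Let $\xi^*\in\X$ have $K(\xi^*)\ne\pm1$ and
all $A_i^*$ of infinite order. Such points are dense in $\X$. Choose $\xi'$
with
$$
A_i'=A_i,\qquad B_i'\sim A_i^*,\qquad K(\xi')\ne\pm1 .
$$
This is possible because $[A_2,B_2']$ takes infinitely many values as $B_2'$
varies in its class. By Lemma~\ref{lem:slice}, $\xi'$ is full. Swapping in
every handle $i\ge2$ gives a full point with $A_i\sim A_i^*$, and a second use
of Lemma~\ref{lem:slice} shows that $\xi^*$ is full.
Corollary~\ref{cor:full}(3) finishes the proof.
\end{proof}

\section{The Exceptional Cases}\label{sec:exc}
Suppose that $(g,\mathcal C)$ is exceptional. Capping the boundary circles
$c_j$, $j>m$, with discs gives a surface $\bar M$. It is a two-holed torus in
case (i) and a closed surface of genus two in case (ii). Define
$\gamma_1,\dots,\gamma_h\in\Pi$ by \eqref{eq:chain}, with $h=3$ or $5$
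respectively, and let $q_0=1$ and $q_i=\rho(\gamma_1\cdots\gamma_i)$ as
before.

\begin{defin}\label{def:E}
The set $\E$ consists of the classes $[\rho]\in\M$ for which one of the
vectors $q_0,\dots,q_h$ is orthogonal to all the others.
\end{defin}

\begin{lemma}\label{lem:inv}
The set $\E$ is closed and $\Gamma$-invariant.
\end{lemma}
\begin{proof}
It is plainly closed. The defining condition ignores the signs of the $q_i$,
so it depends only on the conjugacy class of the induced homomorphism
$\pi_1(\bar M)\to G/\{\pm1\}$. On these classes $\Gamma$ acts through the
mapping class group of $\bar M$. Modulo boundary twists, which act trivially,
that group is generated by $\tau_1,\dots,\tau_h$ \cite[\S4.4]{FM}. By
\eqref{eq:braid}, $\tau_i$ replaces the pair $(q_{i-1},q_i)$ by
$$
(q_{i-1}\bar q_iq_{i-1},\ q_{i-1})
=\bigl(2\langle q_{i-1},q_i\rangle q_{i-1}-q_i,\ q_{i-1}\bigr)
$$
and fixes the other vectors. (For $i=1$, all vectors are then multiplied on
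the left by $q_1$, which is an isometry.) The span and the inner product of
the pair are unchanged, and an orthogonal pair is merely exchanged up to sign.
So the condition holds after $\tau_i$ exactly when it held before.
\end{proof}

In case (ii), $K(\xi)\ne\pm1$ implies that $A_2$ and $B_2$ are noncentral. So
in both cases Lemma~\ref{lem:stuck} applies whenever $K(\xi)\neq\pm1$.

\begin{lemma}\label{lem:inE}
If $K(\xi)\ne\pm1$ and $\xi$ is stuck, then every $(A,B;\xi)\in\Rep$ has its
class in $\E$.
\end{lemma}
\begin{proof}
The first letter $X=X_1$ is locked, so $K=-X^{-2}$ and
$K-1=-(\tr X)X^{-1}$. Hence $S_K$ is the great sphere orthogonal to $X$. It
contains $B$, $BA$ and $BAB^{-1}$, since multiplying these on the left by $K$
gives their conjugates $ABA^{-1}$, $AB$ and $A$. By \eqref{eq:gram},
$$
\langle q_2,q_3\rangle=\langle B,X\rangle,\quad
\langle q_1,q_3\rangle=\langle BA,X\rangle,\quad
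\langle q_0,q_3\rangle=\langle BAB^{-1},X\rangle,
$$
and all three vanish. In case (ii), $B_2$ inverts $A_2$, so also
$\langle q_3,q_4\rangle=\re B_2=0$ and
$\langle q_3,q_5\rangle=\re(B_2A_2^{-1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
\mbox{}

\noindent{\sl The set $\E$ contains generic classes.} In case (i), take
$C_2=-\epsilon C_1$. In case (ii), take $A_2$ of infinite order and $B_2$
inverting it. Then $K=-X_1^{-2}\ne\pm1$ and $\xi$ is stuck. Almost every
$B\in S_K$ has infinite order and satisfies $B^{-2}\ne K$, so $F_K$ contains
good pairs. These give generic representations, whose classes are in $\E$ by
Lemma~\ref{lem:inE}.

\smallskip
\noindent{\sl The set $\E$ is proper.} Choose $\xi$ with $K\ne\pm1$ and $X_1$
not locked. In case (i), all but finitely many $C_2$ will do for a given
$C_1$. In case (ii), take $A_2,B_2$ noncommuting and of infinite order. The
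sphere $X_1^{-1}S_K$ has normal vector $\bar D-\bar X_1$, which is not real
because $D\ne X_1$ and $D\neq-\bar X_1$. So neither $S_K$ nor $X_1^{-1}S_K$ is
the equator. For almost every $B\in S_K$, therefore,
$\langle q_0,q_1\rangle=\re B$ and $\langle q_2,q_3\rangle=\re(X_1^{-1}B)$ are
nonzero. In case (ii), $\langle q_4,q_5\rangle=\re A_2$ is nonzero too. Such a
class is not in $\E$. By Lemma~\ref{lem:inv}, no class in $\E$ has a dense
orbit.

\smallskip
\noindent{\sl Generic classes outside $\E$ have dense orbits.} Pass to a
translate $(A,B;\xi)$ with $(A,B)$ good. Then $\xi$ is full. By
Lemmas~\ref{lem:inv} and \ref{lem:inE} it is not stuck, even after a change of
basis in the second handle. In case (i), the proof in Section~\ref{sec:many}
applies as it stands.

In case (ii) we follow Section~\ref{sec:genus}. Step 1 is not needed, and we
only have to check that the points used in Steps 2 and 3 are not stuck. Since
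$B_2$ does not invert $A_2$, one of $B_2$ and $B_2A_2$ has nonzero real part.
Change basis so that $\re A_2\ne0$. In Step 2, choose the new letters so that
in addition $B_2A_2^{-1}B_2^{-1}\ne A_2^{\pm1}$. A copy of $\Pin$ containing
$A_2$ must be the normalizer of $Z(A_2)$, so no copy contains both $A_2$ and
$B_2$. The new point is therefore not stuck in any basis. At the second use of
Lemma~\ref{lem:slice} in Step 3, both $A_2$ and $B_2$ have infinite order, so
$B_2$ does not invert $A_2$.
\end{proof}

\begin{rem}
The simplest counterexample to \cite[Theorem 1.4]{PX2} is on the two-holed
torus. Take $\tr C_1\ne0,\pm2$, $C_2=-C_1$, and a good pair with
$[A,B]=-C_1^{-2}$. The function $\tr(B)\tr(B^{-1}C_1)$ vanishes on the entire
orbit of this generic class, but not on all of $\M$.
\end{rem}

\end{document}
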